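\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bK}{{\bf K}}
\newcommand{\hK}{\widehat{\bf K}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Small counts in nested Karlin's occupancy scheme:\\
a sharp criterion and growing generations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
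In nested Karlin's occupancy scheme the boxes of generation $j$ are words of length $j$, and the probability of a box is the product of the probabilities of its letters. Iksanov and Kotelnikova (2022) proved a functional limit theorem for the numbers of boxes holding at least $l$ out of $n$ balls. Their generations are fixed, their letter distribution is Weibull-like, and their limit is a Gaussian matrix with independent stationary rows. We show that this limit arises from generation $j_0$ onwards if, and only if, the counting function of generation $j_0$ belongs to de Haan's class $\Pi$, whatever the auxiliary function. The convergence then holds jointly for arbitrary generations $j=o(\log n)$, and this range is exact. For generations of order $\log n$ and beyond we find the limit as well: its rows are correlated and nonstationary. Regularly varying counting functions are also treated, and all limit theorems include convergence of moments. For the probabilities $C\exp(-k^\kappa)$, previously handled for $\kappa<1$, the theorem holds in all large enough generations precisely when $\kappa$ is not an integer.
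\end{abstract}

\noindent Key words: de Haan's class $\Pi$; functional limit theorem; infinite occupancy; intermediate generations; nested hierarchy

\noindent 2020 Mathematics Subject Classification: Primary: 60F17; Secondary: 60G15, 60C05

\section{Introduction}

\subsection{Definition of the model}

Let $(p_k)_{k\in\N}$ be a probability distribution with all $p_k>0$. Karlin's occupancy scheme \cite{Karlin} places each ball, independently of the others, into box $k$ with probability $p_k$. Its nested version, introduced in \cite{IKK}, can be described as follows. The boxes of the $j$th generation are the words $r=r_1\ldots r_j\in\N^j$; we write $|r|=j$ and $p_r:=p_{r_1}\cdots p_{r_j}$. Every ball carries its own infinite sequence of independent letters with distribution $(p_k)$, and lies in the box $r$ if that sequence begins with $r$.

In the {\it deterministic version} we let $\cK^{(j)}_n(l)$ count the $j$th generation boxes holding at least $l$ of the first $n$ balls. In the {\it Poissonized version} the balls arrive at the jump times $S_1<S_2<\ldots$ of an independent unit rate Poisson process $\pi$, and $K^{(j)}_t(l):=\cK^{(j)}_{\pi(t)}(l)$. Generation $0$ is a single box, so $K_t^{(0)}(l)$ is the indicator of $\{\pi(t)\ge l\}$. The {\it small counts} are
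$$\cK^{*(j)}_n(l):=\cK^{(j)}_n(l)-\cK^{(j)}_n(l+1),\qquad K^{*(j)}_t(l):=K^{(j)}_t(l)-K^{(j)}_t(l+1).$$
In the Poissonized version the subtrees rooted at the boxes of one generation are independent, and the subtree rooted at $r$ is a copy of the whole scheme run at speed $p_r$.

\subsection{Main results}

\subsubsection{Limit theorems}

Put
$$\rho_j(t):=\#\{r:\ |r|=j,\ p_r\ge 1/t\},\qquad m(\theta):=\sum_{k\ge1}p_k^\theta\in(0,\infty].$$
We write $\rho_j\in\Pi$ if, for some slowly varying $g$ (the {\it auxiliary function}) and all $\lambda>0$,
$$\lim_{t\to\infty}\frac{\rho_j(\lambda t)-\rho_j(t)}{g(t)}=\log\lambda.$$
Theorem 1.1 of Iksanov and Kotelnikova \cite{IK} concerns fixed generations. It assumes that $\rho_1\in\Pi$ with $g(t)=(\log t)^\beta\ell(\log t)$, where $\beta\ge0$ and $\ell$ is slowly varying, and also eventually nondecreasing and unbounded if $\beta=0$. We replace this assumption by a necessary and sufficient one, and let the generations grow with the number of balls.

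Our normalization is
\begin{equation}\label{V}
V_{j,l}(T):=\sum_{|r|=j}\frac{(\ee^Tp_r)^l}{(l-1)!}\exp(-\ee^Tp_r)=l\,\E K^{*(j)}_{\ee^T}(l)=\frac{\dd}{\dd T}\E K^{(j)}_{\ee^T}(l).
\end{equation}
Define the processes $\bK^{(j)}_l(T)$ and $\hK^{(j)}_l(T)$, indexed by $u\in\R$, by
$$\bK^{(j)}_l(T,u):=\frac{K^{(j)}_{\ee^{T+u}}(l)-\E K^{(j)}_{\ee^{T+u}}(l)}{V_{j,l}(T)^{1/2}},\qquad
\hK^{(j)}_l(T,u):=\frac{\cK^{(j)}_{\lfloor\ee^{T+u}\rfloor}(l)-\E \cK^{(j)}_{\lfloor\ee^{T+u}\rfloor}(l)}{V_{j,l}(T)^{1/2}}.$$
Unless stated otherwise, limits are taken as $T\to\infty$; all proofs work equally along a sequence of $T$'s. A generation may be a function $j=j(T)$, and it keeps the value $j(T)$ in expressions such as $V_{j,l}(T+u)$. For arrays of processes, $\Rightarrow$ means weak convergence of each finite subarray in the product $J_1$-topology of the Skorokhod space $D(\R)$. We add the words {\it with moments} if all mixed moments of the values at finitely many points converge too.

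For $\alpha\ge0$, integers $l,l'>\alpha$ and $h\ge0$, put $b_l(\alpha):=\Gamma(l-\alpha)/(l-1)!$ and
\begin{equation}\label{R}
R^{\alpha,h}_{l,l'}(u,v):=\frac1{(b_l(\alpha)b_{l'}(\alpha))^{1/2}}\int_0^\infty\Cov\big(K^{(0)}_{x\ee^u}(l),K^{(h)}_{x\ee^v}(l')\big)\frac{\dd x}{x^{\alpha+1}}.
\end{equation}
The integral converges by Lemma \ref{cumul}, and for $h=0$ it does not depend on $(p_k)$. Let $(Z_{\alpha,l})_{l>\alpha}$ be a continuous centered Gaussian process with $\E Z_{\alpha,l}(u)Z_{\alpha,l'}(v)=R^{\alpha,0}_{l,l'}(u,v)$, and put $Z_l:=Z_{0,l}$. The process $(Z_l)_{l\in\N}$ is stationary. It is the limit row of \cite{IK}, where its covariances are given in closed form. In particular, by Frullani's formula,
\begin{equation}\label{Z1}
\E Z_1(u)Z_1(v)=\log(1+\ee^{-|u-v|}).
\end{equation}

\begin{thm}\label{main}
Fix $j_0\in\N$. The following statements are equivalent.

\noindent{\rm (A)} $\rho_{j_0}\in\Pi$.

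\noindent{\rm (B)} For some positive function $\beta$, the finite-dimensional distributions of
$$\Big(\big(K^{(j_0)}_{\ee^{T+u}}(1)-\E K^{(j_0)}_{\ee^{T+u}}(1)\big)/\beta(T)\Big)_{u\in\R}$$
converge to those of $Z_1$.

\noindent{\rm (C)} For all $d\in\N$ and all integer-valued functions $j_0\le j_1(T)<\ldots<j_d(T)=o(T)$,
\begin{equation}\label{flt}
\big(\bK_l^{(j_i)}(T)\big)_{i\le d,\,l\in\N}~\Rightarrow~\big(Z_l^{(i)}\big)_{i\le d,\,l\in\N},
\end{equation}
where the rows $(Z_l^{(i)})_{l\in\N}$ are independent copies of $(Z_l)_{l\in\N}$.

If these statements hold, then \eqref{flt} holds with moments, both for $\bK$ and for $\hK$, and $V_{j_i,l}(T)\sim V_{j_i,1}(T)\to\infty$ for all $i$ and $l$.
\end{thm}

\begin{rem}
Under the assumption of \cite{IK}, $V_{j,l}(T)$ with fixed $j$ is asymptotically equivalent to the square of the normalization used there \cite[Proposition 2.4]{IK}. So Theorem 1.1 and Corollary 1.2 of \cite{IK} are contained in the case $j_0=1$, $j_i(T)\equiv i$. The gain is strict even for fixed generations. For instance, the discrete lognormal probabilities $p_k=C\exp(-(\log k)^2)$ satisfy (A) with $j_0=1$ and $g(t)=\exp(\sqrt{\log t})/(2\sqrt{\log t})$, which is not of the form required in \cite{IK}.
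\end{rem}

The same method applies under Karlin's condition of regular variation.

\begin{thm}\label{karlin}
Let $\rho_{j_0}$ be regularly varying of index $\alpha\in(0,1)$, and let $j_1,\ldots,j_d$ be as in {\rm (C)}. Suppose that $d=1$ or $m(\alpha)=\infty$. Then \eqref{flt} holds with moments, both for $\bK$ and for $\hK$, the rows of the limit being independent copies of $(Z_{\alpha,l})_{l\in\N}$.
\end{thm}

We turn to later generations. Put $\theta_*:=\inf\{\theta>0: m(\theta)<\infty\}\in[0,1]$ and
$$\mu(\theta):=-m'(\theta)/m(\theta),\quad\theta>\theta_*.$$
This function is continuous and strictly decreasing, from $\mu(\theta_*+)\le\infty$ to $\mu(\infty)=-\log\max_kp_k$. If $\theta_*=0$, then $\mu(0+)=\infty$, because $m(0+)=\infty$. Call $(p_k)$ {\it nonlattice} if no set $c+\Delta\Z$ contains all the numbers $\log p_k$.

\begin{thm}\label{late}
Let $(p_k)$ be nonlattice and $j(T)/T\to a$, where $1/\mu(\theta_*+)<a\le\infty$. If $a<1/\mu(\infty)$, define $\alpha\in(\theta_*,\infty)$ by $a\mu(\alpha)=1$ and put $L:=\N$. Otherwise, put $\alpha:=\infty$ and $L:=\{l\in\N: \ee^{lT}m(l)^{j(T)}\to\infty\}$. Then
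\begin{equation}\label{flt2}
\big(\bK_l^{(j+i)}(T)\big)_{i\in\Z,\,l\in L}~\Rightarrow~\big(Y_l^{(i)}\big)_{i\in\Z,\,l\in L}
\end{equation}
with moments. The limit is a continuous centered Gaussian array and, for $h\ge0$,
\begin{equation}\label{covY}
\E Y_l^{(i)}(u)Y_{l'}^{(i+h)}(v)=
\begin{cases}
m(\alpha)^{-h/2}R^{\alpha,h}_{l,l'}(u,v),& l,l'>\alpha,\\
l^{-1}m(l)^{h/2}\ee^{l(u\wedge v)},& l=l'\le\alpha,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
The same holds for $\hK$, provided that the column $l=1$ is omitted when $\alpha\ge1$.
\end{thm}

\begin{rem}\label{corr}
The rows in \eqref{flt2} are never independent. Indeed, the second line of \eqref{covY} is positive, and for $l=l'$, $u=v=0$ the covariance in \eqref{R} equals $\Prob\{\pi(x)<l\}\E K_x^{(h)}(l)>0$. For $\alpha\in(0,1)$, direct integration gives
$$R^{\alpha,h}_{1,1}(u,v)=\frac1\alpha\sum_{|r|=h}\Big((\ee^u+p_r\ee^v)^\alpha-\big(\ee^u+p_r(\ee^v-\ee^u)_+\big)^\alpha\Big).$$
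The restriction to $L$ is natural, for $\ee^{lT}m(l)^j$ is the order of $\Var K^{(j)}_{\ee^T}(l)$ when $\alpha=\infty$. For $\alpha\ge1$ the process $Y_1^{(i)}$ does not depend on $i$ and is a time-changed Brownian motion. We make no claim about the first column of the deterministic version in that case.
\end{rem}

\begin{cor}\label{sharp}
Suppose that $\rho_{j_0}\in\Pi$. Then Theorem \ref{late} applies to every $a\in(0,\infty]$. Given $j=j(T)\ge j_0$, the process $(K^{(j)}_{\ee^{T+u}}(1)-\E K^{(j)}_{\ee^{T+u}}(1))_{u\in\R}$ can be normalized so as to converge to $Z_1$ if, and only if, $j(T)=o(T)$.
\end{cor}

Thus, under $\rho_1\in\Pi$, Theorems \ref{main} and \ref{late} together cover every possible limit of $j(T)/T$.

\begin{cor}\label{small}
In the setting of Theorem \ref{main} (with $\alpha=0$), Theorem \ref{karlin}, or Theorem \ref{late} with $\alpha<\infty$, replace $K$ and $\cK$ by $K^*$ and $\cK^*$ in the definitions of $\bK$ and $\hK$. Then the convergence statements persist, with the $l$th column $U_l$ of the limit replaced by $U_l-(1-\alpha/l)_+^{1/2}U_{l+1}$. Moreover, for the generations $j=j(T)$ considered there and all $l>\alpha$,
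$$\Var\cK^{(j)}_{\lfloor\ee^T\rfloor}(l)\sim\Var K^{(j)}_{\ee^T}(l)\quad\text{and}\quad \Var\cK^{*(j)}_{\lfloor\ee^T\rfloor}(l)\sim\Var K^{*(j)}_{\ee^T}(l).$$
\end{cor}

The last result shows why it is worth allowing $j_0>1$.

\begin{cor}\label{weibull}
Let $p_k=C_\kappa\exp(-k^\kappa)$ with $\kappa>0$. The statements of Theorem \ref{main} hold for some $j_0$ if, and only if, $\kappa\notin\N$. They hold for $j_0=1$ if, and only if, $\kappa<1$.
\end{cor}

\subsubsection{Integral representations of the limit processes}

Let $(\Omega,\Prob)$ be the probability space of the Poissonized scheme, and let $W$ be a Gaussian white noise on $(0,\infty)\times\Omega$ with intensity $x^{-\alpha-1}\dd x\otimes\Prob$.

\begin{prop}\label{repr}
In the setting of Theorem \ref{late}, the entries with $i\ge0$ and $l>\alpha$ can be realized as
$$Y_l^{(i)}(u)=\frac1{(b_l(\alpha)m(\alpha)^i)^{1/2}}\int\big(K^{(i)}_{x\ee^u}(l)(\omega)-\E K^{(i)}_{x\ee^u}(l)\big)W(\dd x,\dd\omega).$$
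The entries with $l\le\alpha$ can be realized as $Y_l^{(i)}(u)=(l\,m(l)^i)^{-1/2}B_l(\ee^{lu},m(l)^i)$, where the $B_l$ are Brownian sheets, independent of each other and of $W$.
\end{prop}

With $i=0$ the integral represents $(Z_{\alpha,l})_{l>\alpha}$, for any $\alpha\ge0$.

\subsubsection{A short survey of relevant literature}

For the classical scheme we refer to \cite{Karlin,GHP}. Under regular variation of positive index, functional limit theorems in a single generation are due to Durieu and Wang \cite{DW} and Chebunin and Kovalevskii \cite{CK}; see \cite{GW1,GW2} for recent extensions. Under $\rho_1\in\Pi$, a multivariate central limit theorem was obtained by Barbour and Gnedin \cite{BG}, and its functional form is Corollary 1.5 of \cite{IK}. Hence the convergence of the single row $j_0$ in Theorems \ref{main} and \ref{karlin} is known. The equivalence of variances was left open in Remark 1.4 of \cite{IK}. For a fixed generation, such comparisons are related to the de-Poissonization in \cite{BIK,IK2}, and we claim novelty only for growing generations.

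The works closest to ours are \cite{IKK} and \cite{IK}. In both, the special form of $g$ serves to transfer the property $\rho_1\in\Pi$ to the other fixed generations. The authors of \cite{IKK} note in their Section 2 that they know of no results for $j\to\infty$, $j=o(\log n)$. Such generations have been studied in a random stick-breaking environment \cite{BDI,IMS}, where the environment itself produces the fluctuations. For $j$ of order $\log n$, Bertoin \cite{Bertoin} proved laws of large numbers and a one-dimensional central limit theorem for multiplicative cascades; see also \cite{IM}. Park, Hwang, Nicod\`eme and Szpankowski \cite{PHNS} analyzed the profile of a binary trie, which is a two-letter analogue of our counts, and proved its asymptotic normality at a given level. We have not found functional limit theorems, joint over generations, in either range.

Two arguments carry the proofs. Proposition \ref{early} transfers regularity to all generations $j=o(T)$ at once by size-biasing. For a fixed number of factors this is akin to the closure of locally long-tailed distributions under convolution, see \cite{AFK}. Lemma \ref{cumul} bounds joint cumulants uniformly in the generations. The remaining tools are borrowed. The tightness estimate and the time change in Proposition \ref{gauss} follow \cite{IKK,IK}, and negative association is used as in \cite{BBO}. Proposition \ref{lateV} rests on the Mellin transform and saddle point method familiar from \cite{PHNS}. Corollary \ref{weibull} is proved by a smoothed form of the circle method for Waring's problem with a noninteger exponent, for which see \cite{Poulias} and the references there.

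Section \ref{aux} contains the auxiliary results and Section \ref{proofs} the proofs of the statements above.

\section{Auxiliary results}\label{aux}

The letters $C$ and $c$ denote positive constants whose values may change. We shall often use the identity
\begin{equation}\label{rec}
V_{j+1,l}(T)=\sum_{k\ge1}V_{j,l}(T+\log p_k).
\end{equation}

\subsection{Results on regular variation and de Haan's class $\Pi$}

\begin{lemma}\label{tauber}
Fix $j\in\N$. Then $\rho_j\in\Pi$ if, and only if, $t\mapsto V_{j,1}(\log t)$ is slowly varying. If $\rho_j$ is regularly varying of index $\alpha\in(0,1)$, then so is $t\mapsto V_{j,1}(\log t)$.
\end{lemma}
\begin{proof}
The function $t^{-1}V_{j,1}(\log t)$ is the Laplace--Stieltjes transform of $U(x):=\sum_{|r|=j,\,p_r\le x}p_r$. Let $g$ be slowly varying. By Karamata's Tauberian theorem \cite[Section 1.7]{BGT}, $V_{j,1}(\log t)\sim g(t)$ as $t\to\infty$ is equivalent to $U(x)\sim xg(1/x)$ as $x\to0+$. By Lemma 2.3 of \cite{IK}, the latter is equivalent to $\rho_j\in\Pi$ with auxiliary function $g$. The second claim follows from Karlin's relation $\E K_t^{*(j)}(1)\sim\alpha\Gamma(1-\alpha)\rho_j(t)$, see \cite{Karlin,GHP}.
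\end{proof}

\begin{lemma}\label{laplace}
Let $j=j(T)$, $l\in\N$ and $\gamma\in[0,l]$. Suppose that $V_{j,l}(T+u)/V_{j,l}(T)\to\ee^{\gamma u}$ for all $u\in\R$. Let $G:(0,\infty)\to\R$ have finitely many discontinuities and satisfy $|G(x)|\le Cx^l\ee^{-cx}$. Then
\begin{equation}\label{sumG}
\frac1{V_{j,l}(T)}\sum_{|r|=j}G(\ee^Tp_r)~\to~
\begin{cases}
b_l(\gamma)^{-1}\int_0^\infty G(x)x^{-\gamma-1}\dd x,&\gamma<l,\\
(l-1)!\lim_{x\to0+}x^{-l}G(x),&\gamma=l,
\end{cases}
\end{equation}
where in the second case the limit at $0$ is assumed to exist. In particular,
\begin{equation}\label{column}
V_{j,l+1}(T)/V_{j,l}(T)\to1-\gamma/l.
\end{equation}
If $\gamma<l$, then $V_{j,l}(T)\to\infty$.
\end{lemma}
\begin{proof}
Consider the measure
$$\nu_T:=\frac1{(l-1)!\,V_{j,l}(T)}\sum_{|r|=j}(\ee^Tp_r)^l\delta_{\ee^Tp_r}$$
on $[0,\infty)$. Its Laplace transform at $s>0$ is $s^{-l}V_{j,l}(T+\log s)/V_{j,l}(T)$, which tends to $s^{\gamma-l}$. This is the transform of $\nu(\dd x)=x^{l-\gamma-1}\dd x/\Gamma(l-\gamma)$ if $\gamma<l$, and of $\nu=\delta_0$ if $\gamma=l$. By the continuity theorem, the finite measures $\ee^{-cx}\nu_T(\dd x)$ converge weakly to $\ee^{-cx}\nu(\dd x)$. Integrating the bounded and $\nu$-a.e.\ continuous function $(l-1)!\,G(x)x^{-l}\ee^{cx}$ gives \eqref{sumG}. The choice $G(x)=x^{l+1}\ee^{-x}/l!$ gives \eqref{column}.

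Let $\gamma<l$, and take for $G$ the indicator of $[1,1+\varepsilon]$. The limit in \eqref{sumG} is positive and at most $\varepsilon/b_l(\gamma)$. The sum is an integer, so it is eventually at least $1$. Hence $\liminf V_{j,l}(T)\ge b_l(\gamma)/\varepsilon$ for each $\varepsilon>0$.
\end{proof}

\subsection{Results about the generations $j=o(T)$}

\begin{prop}\label{early}
Suppose that $t\mapsto V_{j_0,1}(\log t)$ is regularly varying of index $\alpha\in[0,1)$. Then $m(\theta)<\infty$ for all $\theta>\alpha$. Whenever $j_0\le j(T)=o(T)$,
\begin{equation}\label{ratio}
\frac{V_{j,l}(T+u)}{V_{j,1}(T)}\to\frac{b_l(\alpha)}{b_1(\alpha)}\ee^{\alpha u},\quad l\in\N,\ u\in\R,
\end{equation}
$V_{j,1}(T)\to\infty$ and $V_{j,1}(T)=o(\ee^T)$. If $m(\alpha)=\infty$ and $j(T)<j'(T)=o(T)$, then also $V_{j,1}(T)=o(V_{j',1}(T))$.
\end{prop}
\begin{proof}
Put $X_r:=-\log p_r$ and $\varphi(y):=\exp(y-\ee^y)$. We compare
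$$V_j(T):=V_{j,1}(T)=\sum_{|r|=j}\varphi(T-X_r)\quad\text{with}\quad W_j(T):=\sum_{|r|=j}X_r\,\varphi(T-X_r).$$
By regular variation, $V_{j_0}(x)=\ee^{\alpha x+o(x)}$ as $x\to\infty$. Also, $V_{j_0}(x)\le\ee^x$ for all $x$. So, for $\theta\in(\alpha,1)$,
$$\Gamma(1-\theta)m(\theta)^{j_0}=\int_\R\ee^{-\theta x}V_{j_0}(x)\dd x<\infty.$$
This proves the first claim and shows that $\sum_{|r|=j_0}p_rX_r<\infty$. Since $\varphi(y)\le\ee^{\theta y}$, we also obtain $V_j(T)\le\ee^{\theta T}m(\theta)^j=o(\ee^T)$.

\smallskip\noindent{\sc Step 1.} We show that, whenever $j_0\le j=o(T)$,
\begin{equation}\label{WV}
W_j(T)\sim TV_j(T).
\end{equation}
Keeping only the words whose last $j-j_0$ letters equal $1$ gives
$$V_j(T)\ge V_{j_0}(T+(j-j_0)\log p_1)=\ee^{\alpha T+o(T)}.$$
Fix $\delta\in(0,1)$, put $\eta:=(1-\alpha)/2$ and choose $\theta\in(\alpha,\alpha+\eta\delta)$. As $\theta+\eta<1$, we have $|y|\varphi(y)\le C\ee^{\theta y-\eta|y|}$ for all $y\in\R$. Therefore
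$$\sum_{|r|=j,\ |X_r-T|>\delta T}|X_r-T|\,\varphi(T-X_r)\le C\ee^{(\theta-\eta\delta)T}m(\theta)^j=o(V_j(T)).$$
Thus $|W_j(T)-TV_j(T)|\le(\delta T+o(1))V_j(T)$, and \eqref{WV} follows.

\smallskip\noindent{\sc Step 2.} Fix $u\in\R$ and $\varepsilon>0$. We claim that, with $C=C(u,\varepsilon)$,
\begin{equation}\label{global}
|W_{j_0}(x+u)-\ee^{\alpha u}W_{j_0}(x)|\le\varepsilon W_{j_0}(x)+CV_{j_0}(x)\quad\text{for all }x\in\R.
\end{equation}
By \eqref{WV} with $j=j_0$, $W_{j_0}(x+u)/W_{j_0}(x)\to\ee^{\alpha u}$ as $x\to\infty$. Hence \eqref{global} holds for $x$ larger than some $A$. For $x\le A$ it follows from the bounds $V_{j_0}(x)\ge\ee^x\exp(-\ee^A)$ and $W_{j_0}(y)\le\ee^y\sum_{|r|=j_0}p_rX_r$, $y\in\R$.

\smallskip\noindent{\sc Step 3.} In the definition of $W_j$ write $X_r=X_{r_1}+\ldots+X_{r_j}$. By symmetry, all $j$ letters contribute equally. So the whole sum is $j/j_0$ times the contribution of the first $j_0$ letters:
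$$W_j(T)=\frac j{j_0}\sum_{|s|=j-j_0}W_{j_0}(T-X_s),\qquad\text{whereas}\qquad V_j(T)=\sum_{|s|=j-j_0}V_{j_0}(T-X_s).$$
Summing \eqref{global} over $x=T-X_s$, and then using \eqref{WV} and $j=o(T)$, we obtain
$$|W_j(T+u)-\ee^{\alpha u}W_j(T)|\le\varepsilon W_j(T)+CjV_j(T)=(\varepsilon+o(1))W_j(T).$$
Together with \eqref{WV} at $T$ and at $T+u$, this proves \eqref{ratio} for $l=1$. Lemma \ref{laplace} now shows that $V_j(T)\to\infty$. With $G(x)=(x\ee^u)^l\exp(-x\ee^u)/(l-1)!$ it gives \eqref{ratio} for all $l$.

\smallskip\noindent{\sc Step 4.} Let $m(\alpha)=\infty$. Choose $i=i(T)\in[j,j'-1]$ to minimize $V_{i+1}(T)/V_i(T)$. As $j_0\le i=o(T)$, relations \eqref{rec} and \eqref{ratio} and Fatou's lemma yield
$$\liminf V_{i+1}(T)/V_i(T)\ge\sum_{k\ge1}p_k^\alpha=\infty.$$
The quotient $V_{j'}(T)/V_j(T)$ is a nonempty product of ratios, each at least as large as this one. Hence it diverges.
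\end{proof}

\subsection{Results about later generations}

Let $l\in\N$, $\theta<l$ and $m(\theta)<\infty$. Summing Mellin's formula $x^l\ee^{-x}=(2\pi)^{-1}\int_\R\Gamma(l-z)x^z\dd y$, where $z=\theta+\ii y$, over $x=\ee^Tp_r$ gives
\begin{equation}\label{mellin}
V_{j,l}(T)=\frac1{2\pi(l-1)!}\int_\R\Gamma(l-z)\ee^{zT}m(z)^j\dd y.
\end{equation}

\begin{prop}\label{lateV}
Under the assumptions of Theorem \ref{late}, for all $l\in\N$ and $u\in\R$,
\begin{equation}\label{ratio2}
\frac{V_{j,l}(T+u)}{V_{j,l}(T)}\to\ee^{(\alpha\wedge l)u}\quad\text{and}\quad\frac{V_{j+1,l}(T)}{V_{j,l}(T)}\to m(\alpha\wedge l).
\end{equation}
Further, $V_{j,l}(T)\to\infty$ if $l\in L$, and $V_{j,l}(T)=o(\ee^T)$ if $l\ge2$ or $\alpha<1$.
\end{prop}
\begin{proof}
Under $\Prob_\theta$, let $\xi,\xi_1,\xi_2,\ldots$ be independent copies of $-\log p_I$, where $I$ equals $k$ with probability $p_k^\theta/m(\theta)$. Their mean is $\mu(\theta)$. If $\theta_*=1$, we put $\mu(1):=\mu(1+)\le\infty$.

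\smallskip\noindent{\sc Case $l<\alpha$.} Here $a\mu(l)>1$. By the law of large numbers, $T-\xi_1-\ldots-\xi_j\to-\infty$ in $\Prob_l$-probability. Hence
\begin{equation}\label{below}
V_{j,l}(T+u)=\frac{\ee^{l(T+u)}m(l)^j}{(l-1)!}\,\E_l\exp\big(-\ee^{T+u-\xi_1-\ldots-\xi_j}\big)\sim\frac{\ee^{l(T+u)}m(l)^j}{(l-1)!}.
\end{equation}
The same holds for $j+1$, which proves \eqref{ratio2}.

\smallskip\noindent{\sc Case $l>\alpha$.} For large $T$ define $\theta=\theta(T)$ by $j\mu(\theta)=T$, so that $\theta\to\alpha$. Put
$$\sigma^2:=-\mu'(\alpha),\qquad N:=\frac{\ee^{\theta T}m(\theta)^j}{(2\pi\sigma^2j)^{1/2}},\qquad\chi_\theta(y):=\E_\theta\ee^{\ii y(\mu(\theta)-\xi)}.$$
Formula \eqref{mellin} becomes
\begin{equation}\label{four}
V_{j,l}(T+u)=\frac{\ee^{\theta(T+u)}m(\theta)^j}{2\pi(l-1)!}\int_\R\Gamma(l-\theta-\ii y)\ee^{\ii yu}\chi_\theta(y)^j\dd y.
\end{equation}
Choose $k,k'$ with $\Delta:=\log(p_k/p_{k'})\ne0$. In $|\chi_\theta(y)|^2=\E_\theta\cos(y(\xi_1-\xi_2))$, bound the cosine by $1$ except for this pair of indices. This gives, uniformly for $\theta$ near $\alpha$,
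\begin{equation}\label{sin}
|\chi_\theta(y)|\le\exp(-c\sin^2(\Delta y/2)),\quad y\in\R.
\end{equation}
So the integral of $|\chi_\theta|^j$ over any interval of unit length is at most $Cj^{-1/2}$. Since $|\Gamma(l-\theta-\ii y)|\le C/(1+y^2)$, we obtain, for large $T$,
\begin{equation}\label{dom}
V_{j,l}(T+u)\le C\ee^{\theta u}N\quad\text{for all }u\in\R.
\end{equation}
The same estimates show that the range $|y|>M$ contributes at most $CM^{-1}j^{-1/2}$ to the integral in \eqref{four}. On $1/|\Delta|\le|y|\le M$, the nonlattice assumption and compactness keep $|\chi_\theta(y)|$ bounded away from $1$, so this range contributes an exponentially small amount. On $|y|<1/|\Delta|$ substitute $y=sj^{-1/2}$. The third moments of $\xi$ are bounded for $\theta$ near $\alpha$, whence $\chi_\theta(sj^{-1/2})^j\to\ee^{-\sigma^2s^2/2}$, and \eqref{sin} supplies the majorant $\ee^{-cs^2}$. Letting $T\to\infty$ and then $M\to\infty$, we arrive at
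\begin{equation}\label{above}
V_{j,l}(T+u)\sim b_l(\alpha)\ee^{\alpha u}N.
\end{equation}
This is the first part of \eqref{ratio2}. The second follows from \eqref{rec}, \eqref{dom} and dominated convergence, because $m(\alpha-\varepsilon)<\infty$ for small $\varepsilon>0$.

\smallskip\noindent{\sc Case $l=\alpha$.} Differentiating $\ee^{-lw}V_{j,l}(T+w)$ in $w$ gives
\begin{equation}\label{ode}
V_{j,l}(T)-\ee^{-lu}V_{j,l}(T+u)=l\int_0^u\ee^{-lw}V_{j,l+1}(T+w)\dd w.
\end{equation}
The previous case applies to $l+1$. By \eqref{above} and Fatou's lemma, $\liminf V_{j,l}(T)/N\ge l\,b_{l+1}(\alpha)u$ for each $u>0$. Hence $N=o(V_{j,l}(T))$. By \eqref{dom}, the right-hand side of \eqref{ode} is $O(N)$ for fixed $u$, which gives the first part of \eqref{ratio2}.

Now fix $\varepsilon\in(0,l-\theta_*)$. For large $T$ we have $|\theta-l|\le\varepsilon/2$, and \eqref{ode} and \eqref{dom} yield
$$|V_{j,l}(T+u)-\ee^{lu}V_{j,l}(T)|\le CN\ee^{(l-\varepsilon)u},\quad u\le0.$$
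Summing over $u=\log p_k$ and using \eqref{rec}, we get $V_{j+1,l}(T)=m(l)V_{j,l}(T)+O(N)$. This proves the second part.

\smallskip It remains to check the last two claims. If $\alpha=\infty$, then $V_{j,l}(T)\to\infty$ for $l\in L$ by \eqref{below}. If $\alpha<\infty$, divergence holds for $l>\alpha$ by Lemma \ref{laplace}, and then for smaller $l$ by \eqref{column}.

The convex function $z\mapsto zT+j\log m(z)$ attains its minimum at $\theta$ and equals $T$ at $z=1$. So, for $l>\alpha$, $V_{j,l}(T)=O(N)=O(\ee^Tj^{-1/2})$. For $2\le l\le\alpha$ we have $a\mu(l)\ge1$ and $-\log m(l)=\int_1^l\mu(z)\dd z>(l-1)\mu(l)$. Thus $-a\log m(l)>l-1$, and $V_{j,l}(T)\le\ee^{lT}m(l)^j=o(\ee^T)$.
\end{proof}

\subsection{Probabilistic results}

We write $\cum$ for the joint cumulant. For two variables it is the covariance.

\begin{lemma}\label{cumul}
Let $q\ge2$, $0\le j=j_1\le\ldots\le j_q$, $u_1,\ldots,u_q\in[-A,A]$, $l_1,\ldots,l_q\in\N$ and $l:=\max_sl_s$. Then
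\begin{equation}\label{cumsum}
\cum\big(K^{(j_1)}_{t\ee^{u_1}}(l_1),\ldots,K^{(j_q)}_{t\ee^{u_q}}(l_q)\big)=\sum_{|r|=j}G(tp_r),
\end{equation}
where
$$G(x):=\cum\big(K^{(0)}_{x\ee^{u_1}}(l_1),K^{(j_2-j)}_{x\ee^{u_2}}(l_2),\ldots,K^{(j_q-j)}_{x\ee^{u_q}}(l_q)\big).$$
The function $G$ is continuous and $|G(x)|\le Cx^l\ee^{-cx}$, with $C$ and $c$ depending only on $q$, $l$ and $A$. In particular, \eqref{cumsum} is at most $CV_{j,l}(\log t+\log c)$ in absolute value.
\end{lemma}
\begin{proof}
Split the vector in \eqref{cumsum} into the contributions of the subtrees rooted in generation $j$. These are independent and nonnegative. The series converges in $L^q$, since each coordinate is at most $\pi(t\ee^A)$. Additivity of cumulants gives \eqref{cumsum}.

All the variables in the definition of $G(x)$ lie between $0$ and $M:=\pi(x\ee^A)$, {\it whatever the generations}. Continuity of $G$ follows by dominated convergence. Expand $G(x)$ as a linear combination of products of mixed moments.

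Let $x\le1$. Each product has a factor involving a variable with $l_s=l$, and that variable vanishes unless $M\ge l$. This factor is at most $\E[M^q;M\ge l]\le Cx^l$, and the other factors are bounded.

Let $x>1$. Subtracting $1$ from the first variable does not change the cumulant, and the new variable vanishes unless $\pi(x\ee^{-A})<l$. By the Cauchy--Schwarz inequality, each product is then at most $Cx^q\,\Prob\{\pi(x\ee^{-A})<l\}^{1/2}\le C\ee^{-cx}$.
\end{proof}

\begin{prop}\label{gauss}
Let $1\le j_1(T)<\ldots<j_d(T)$, and let $L_0\subset\N$ be finite. Suppose that, for all $i,i'\le d$, $l,l'\in L_0$ and $u,v\in\R$,

\noindent{\rm (H1)} $V_{j_i,l}(T)\to\infty$ and $V_{j_i,l}(T+u)=O(V_{j_i,l}(T))$;

\noindent{\rm (H2)} $V_{j_i,l}(T)=O(V_{j_{i'},l'}(T))$ whenever $i\le i'$ and $l\ge l'$;

\noindent{\rm (H3)} $\E\,\bK_l^{(j_i)}(T,u)\bK_{l'}^{(j_{i'})}(T,v)$ has a finite limit.

\noindent Then $(\bK^{(j_i)}_l(T))_{i\le d,\,l\in L_0}$ converges, with moments, to the continuous centered Gaussian array whose covariances are the limits in {\rm (H3)}. If also $V_{j_i,l}(T)=o(\ee^T)$ for all $i\le d$ and $l\in L_0$, the same is true for $\hK$.
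\end{prop}
\begin{proof}
{\sc Step 1: finite-dimensional distributions.} Take $q\ge3$ values of the processes $\bK$, repetitions being allowed. Let $i$ be the smallest row index and $l$ the largest column index among them. By Lemma \ref{cumul} and (H1), their cumulant before normalization is $O(V_{j_i,l}(T))$. By (H2), the product of the normalizations is at least $cV_{j_i,l}(T)^{q/2}$. So all joint cumulants of order at least $3$ tend to $0$. With (H3), this gives convergence of all mixed moments to those of the Gaussian array, hence convergence of the finite-dimensional distributions.

\smallskip\noindent{\sc Step 2: tightness.} It suffices to treat one entry. Write $j=j_i$ and $V=V_{j,l}(T)$, and drop the indices of $\bK$. Since $s\mapsto\ee^{-ls}V_{j,l}(T+s)$ is nonincreasing, (H1) implies that, for each $A>0$,
\begin{equation}\label{unif}
\sup_{|s|\le A}V_{j,l}(T+s)=O(V).
\end{equation}
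Let $-A\le u<v<w\le A$. Consider the disjoint events that the box $r$ receives its $l$th ball in $(\ee^{T+u},\ee^{T+v}]$, respectively in $(\ee^{T+v},\ee^{T+w}]$. Denote their probabilities by $y_r$ and $z_r$, and their centered indicators by $I_r$ and $J_r$. Then
$$\E I_rJ_r=-y_rz_r,\qquad\E I_r^2J_r^2=y_rz_r(y_r+z_r-3y_rz_r)\le y_rz_r.$$
The pairs $(I_r,J_r)$, $|r|=j$, are independent, so
$$\E\Big(\sum_rI_r\Big)^2\Big(\sum_rJ_r\Big)^2\le\sum_ry_r\sum_rz_r+2\Big(\sum_ry_rz_r\Big)^2\le3\sum_ry_r\sum_rz_r.$$
By \eqref{V} and \eqref{unif}, $\sum_ry_r\le C(v-u)V$ and $\sum_rz_r\le C(w-v)V$. Therefore, for large $T$,
$$\E(\bK(T,v)-\bK(T,u))^2(\bK(T,w)-\bK(T,v))^2\le C(w-u)^2.$$
Also, $\E(\bK(T,v)-\bK(T,u))^2\le C(v-u)$. This bound passes to the Gaussian limit, which therefore has a continuous version. Theorem 13.5 of \cite{Bill} gives convergence in $D[-A,A]$ for every $A$, hence in $D(\R)$.

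\smallskip\noindent{\sc Step 3: de-Poissonization.} Put $n:=\lfloor\ee^{T+u}\rfloor$, $\tau(u):=\log S_n-T$ and $F(s):=\E K^{(j)}_{\ee^{T+s}}(l)$. As $\cK^{(j)}_n(l)=K^{(j)}_{S_n}(l)$,
\begin{equation}\label{depois}
\hK(T,u)=\bK(T,\tau(u))+\frac{F(\tau(u))-F(u)}{V^{1/2}}+\frac{F(u)-\E\cK^{(j)}_n(l)}{V^{1/2}}.
\end{equation}
By Kolmogorov's inequality, $\sup_{|u|\le A}|\tau(u)-u|=O_\Prob(\ee^{-T/2})$. Since $\bK(T)$ has a continuous limit, the first term differs from $\bK(T,u)$ by $o_\Prob(1)$, uniformly in $|u|\le A$. By \eqref{V} and \eqref{unif}, the second term is uniformly $O_\Prob(V^{1/2}\ee^{-T/2})=o_\Prob(1)$.

Let $a_r$ and $\hat a_r$ be the probabilities that $r$ holds at least $l$ balls at time $n$ in the Poissonized and in the deterministic version. The total variation distance between the binomial$(n,p)$ and Poisson$(np)$ laws is at most $p$ \cite{BH}. Hence
\begin{equation}\label{tv}
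\sum_{|r|=j}|a_r-\hat a_r|\le1.
\end{equation}
Also, $0\le F(u)-\E K_n^{(j)}(l)\le\E(\pi(\ee^{T+u})-\pi(n))\le1$. So the third term in \eqref{depois} is at most $2V^{-1/2}$ in absolute value. Thus $\hK-\bK\to0$ in probability, locally uniformly.

\smallskip\noindent{\sc Step 4: moments of $\hK$.} Multinomial counts are negatively associated \cite{JP}. Consequently, for nonnegative functions of distinct counts which are all nondecreasing or all nonincreasing, the mean of the product is at most the product of the means. Apply this to finitely many boxes, use $\ee^y\le1+y+y^2$ for $|y|\le1$, and pass to the limit. For $|\lambda|\le1$ we obtain
$$\E\exp\big(\lambda(\cK^{(j)}_n(l)-\E\cK^{(j)}_n(l))\big)\le\exp\Big(\lambda^2\sum_{|r|=j}\hat a_r(1-\hat a_r)\Big)\le\exp\big(\lambda^2(\Var K_n^{(j)}(l)+1)\big),$$
the last step by \eqref{tv}. By Lemma \ref{cumul} and (H1), $\Var K_n^{(j)}(l)=O(V)$. The choice $\lambda=\pm V^{-1/2}$ shows that $\E\exp|\hK(T,u)|$ is bounded for large $T$. All mixed moments therefore converge, by uniform integrability.
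\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorems \ref{main} and \ref{karlin}}

{\sc Sufficiency.} Assume either (A), in which case we put $\alpha:=0$ and note that $m(0)=\infty$, or the hypotheses of Theorem \ref{karlin}. By Lemma \ref{tauber}, Proposition \ref{early} applies. It gives (H1), (H2) and $V_{j_i,l}(T)=o(\ee^T)$. For $\alpha=0$ it also gives $V_{j_i,l}(T)\sim V_{j_i,1}(T)$, since $b_l(0)=1$.

We check (H3). For $j=j_i$, Lemmas \ref{cumul} and \ref{laplace} yield
$$\frac{\Cov\big(K^{(j)}_{\ee^{T+u}}(l),K^{(j)}_{\ee^{T+v}}(l')\big)}{V_{j,1}(T)}\to\frac1{b_1(\alpha)}\int_0^\infty\Cov\big(K^{(0)}_{x\ee^u}(l),K^{(0)}_{x\ee^v}(l')\big)\frac{\dd x}{x^{\alpha+1}}.$$
In view of \eqref{ratio}, the covariances within a row converge to $R^{\alpha,0}_{l,l'}(u,v)$. For $i<i'$, Lemma \ref{cumul} and Proposition \ref{early} give
$$\E\,\bK_l^{(j_i)}(T,u)\bK_{l'}^{(j_{i'})}(T,v)=O\big((V_{j_i,1}(T)/V_{j_{i'},1}(T))^{1/2}\big)\to0.$$
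Proposition \ref{gauss} now proves Theorem \ref{karlin}, the implication (A)$\Rightarrow$(C), and the final assertion of Theorem \ref{main}. The implication (C)$\Rightarrow$(B) is immediate.

\smallskip\noindent{\sc Necessity.} Assume (B), and write $K_t:=K_t^{(j_0)}(1)$. Fix $u$, and put $Q:=K_{\ee^{T+u}}-\E K_{\ee^{T+u}}$ and $\sigma^2:=\E Q^2$. The variable $Q/\beta(T)$ takes values in a lattice of span $1/\beta(T)$ and has a nondegenerate normal limit. Hence $\beta(T)\to\infty$.

As $K_t$ is a sum of independent indicators, $\E Q^4\le\sigma^2+3\sigma^4$. If $\sigma\ge1$, the Paley--Zygmund inequality gives $\Prob\{Q^2>\sigma^2/2\}\ge1/16$. Tightness of $Q/\beta(T)$ thus forces $\sigma=O(\beta(T))$, and so $\E(Q/\beta(T))^4=O(1)$. Therefore the covariances converge in (B).

Put $\Phi(t):=\E K_t=\sum_{|r|=j_0}(1-\ee^{-tp_r})$. For $0<s\le1$,
$$\Cov(K_{st},K_t)=\Phi((1+s)t)-\Phi(t).$$
By \eqref{Z1}, it follows that
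$$\frac{\Phi(\lambda\ee^T)-\Phi(\ee^T)}{\beta(T)^2}\to\log\lambda,\quad\lambda\in(1,2).$$
The left-hand side is concave in $\lambda$, so the derivatives converge as well. By \eqref{V}, this says that $V_{j_0,1}(T+\log\lambda)\sim\beta(T)^2$ for $\lambda\in(1,2)$. Hence $V_{j_0,1}(T+w)\sim V_{j_0,1}(T)$ for $|w|<\log2$, and by iteration for all $w$. Lemma \ref{tauber} gives (A).\qed

\subsection{Proof of Theorem \ref{late} and Proposition \ref{repr}}

Proposition \ref{lateV} applies to $j+i$ for each fixed $i\in\Z$. Together with \eqref{column}, it gives (H1) and (H2) for any finite set of rows and any finite $L_0\subset L$. It also gives $V_{j+i,l}(T)=o(\ee^T)$ in the columns claimed for $\hK$. By Proposition \ref{gauss}, it remains to verify that the covariances converge to \eqref{covY}. We may assume that $i=0$. By Lemma \ref{cumul},
$$\Cov\big(K^{(j)}_{\ee^{T+u}}(l),K^{(j+h)}_{\ee^{T+v}}(l')\big)=\sum_{|r|=j}G(\ee^Tp_r),\qquad G(x):=\Cov\big(K^{(0)}_{x\ee^u}(l),K^{(h)}_{x\ee^v}(l')\big).$$
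This sum has to be divided by $(V_{j,l}(T)V_{j+h,l'}(T))^{1/2}$.

\smallskip\noindent{\sc Case $l,l'>\alpha$.} By Lemma \ref{laplace}, the sum divided by $V_{j,l}(T)$ tends to $b_l(\alpha)^{-1}\int_0^\infty G(x)x^{-\alpha-1}\dd x$. By \eqref{ratio2} and \eqref{above},
$$V_{j+h,l'}(T)\sim m(\alpha)^h\,\frac{b_{l'}(\alpha)}{b_l(\alpha)}\,V_{j,l}(T).$$
This gives the first line of \eqref{covY}.

\smallskip\noindent{\sc Case $l=l'\le\alpha$.} Let $x\to0$. The product of the means in $G(x)$ is $O(x^{2l})$. The event $\{\pi(x\ee^{u\vee v})>l\}$ contributes $O(x^{l+1})$ to the mean of the product. On the complementary event, the product is the indicator that $l$ balls have arrived by time $x\ee^{u\wedge v}$ and share a box of generation $h$. Hence
$$\lim_{x\to0+}x^{-l}G(x)=m(l)^h\ee^{l(u\wedge v)}/l!.$$
Lemma \ref{laplace} with $\gamma=l$ and the relation $V_{j+h,l}(T)\sim m(l)^hV_{j,l}(T)$ give the second line.

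\smallskip\noindent{\sc Case $l\ne l'$, $l\wedge l'\le\alpha$.} The sum is $O(V_{j,l\vee l'}(T))$ by Lemma \ref{cumul}, and $V_{j,l\vee l'}(T)=o(V_{j,l\wedge l'}(T))$ by \eqref{column}. So the limit is $0$, and Theorem \ref{late} is proved.

\smallskip For Proposition \ref{repr}, note that by \eqref{cumsum} and a change of variables, for $l,l'>\alpha$,
$$\int_0^\infty\Cov\big(K^{(i)}_{x\ee^u}(l),K^{(i+h)}_{x\ee^v}(l')\big)\frac{\dd x}{x^{\alpha+1}}=\sum_{|r|=i}\int_0^\infty G(xp_r)\frac{\dd x}{x^{\alpha+1}}=m(\alpha)^i\int_0^\infty G(x)\frac{\dd x}{x^{\alpha+1}}.$$
Thus the stochastic integrals are well defined and have the covariances in the first line of \eqref{covY}. The Brownian sheets reproduce the second line because $m(l)\le1$.\qed

\subsection{Proof of Corollary \ref{sharp}}

By Lemma \ref{tauber} and Proposition \ref{early}, $\theta_*=0$. If all $\log p_k$ were in $c+\Delta\Z$ with $\Delta>0$, then $\rho_{j_0}(\ee^{\Delta/2}t)-\rho_{j_0}(t)$ would vanish for arbitrarily large $t$, contradicting $\rho_{j_0}\in\Pi$. So $(p_k)$ is nonlattice, and the first claim follows.

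If $j=o(T)$, apply Theorem \ref{main}. Otherwise, $j(T)/T\to a\in(0,\infty]$ along a sequence. Since $1\in L$, along this sequence $\bK_1^{(j)}(T)\Rightarrow Y_1^{(0)}$. By \eqref{covY} and scaling in \eqref{R},
$$\Var Y_1^{(0)}(u)=\ee^{(\alpha\wedge1)u}\Var Y_1^{(0)}(0)>0,\quad\text{where }\alpha>0.$$
By convergence of types, a nondegenerate limit under any other normalization is a multiple of $Y_1^{(0)}$. It cannot be the stationary process $Z_1$.\qed

\subsection{Proof of Corollary \ref{small}}

The normalized small count in the Poissonized version equals
$$\bK_l^{(j)}(T)-\big(V_{j,l+1}(T)/V_{j,l}(T)\big)^{1/2}\,\bK_{l+1}^{(j)}(T),$$
and likewise in the deterministic version. By \eqref{column}, the coefficient tends to $(1-\alpha/l)_+^{1/2}$. As the limits are continuous, the continuous mapping theorem gives the first claim, and the moments converge by linearity.

For $l>\alpha$, the variances divided by $V_{j,l}(T)$ therefore have the same limits in both versions. By Lemma \ref{laplace}, these limits are $b_l(\alpha)^{-1}\int_0^\infty P(x)(1-P(x))x^{-\alpha-1}\dd x$, with $P(x)=\Prob\{\pi(x)\ge l\}$ or $P(x)=\Prob\{\pi(x)=l\}$. Both are positive.\qed

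\subsection{Proof of Corollary \ref{weibull}}

For $\kappa<1$, the function $\rho_1(t)=\lfloor(\log(C_\kappa t))^{1/\kappa}\rfloor$ belongs to $\Pi$. For $\kappa\ge1$ it does not, because the points $\log p_k$ are at least $1$ apart. For $\kappa\in\N$ the distribution is lattice, so no $\rho_j$ belongs to $\Pi$, as in the proof of Corollary \ref{sharp}. By Lemma \ref{tauber}, it remains to show that, for noninteger $\kappa>1$ and each large enough fixed $j$,
\begin{equation}\label{waring}
V_{j,1}(T)\sim\frac{\Gamma(1+1/\kappa)^j}{\Gamma(j/\kappa)}\,T^{j/\kappa-1}.
\end{equation}
Put $M(z):=\sum_{k\ge1}\exp(-zk^\kappa)$ and $\eta:=1/(\kappa+1)$. By \eqref{mellin} with $z=1/T+\ii y$,
$$V_{j,1}(T-j\log C_\kappa)=\frac1{2\pi}\int_\R\Gamma(1-z)\ee^{zT}M(z)^j\dd y.$$
We split the integral into three ranges.

\smallskip\noindent{\sc Range $|y|\le T^{\eta-1}$.} Put $w:=Tz=1+\ii s$. The sum $M(z)$ differs from $\int_0^\infty\exp(-zx^\kappa)\dd x$ by at most the total variation of the integrand, which is $|w|$. Since $|s|\le T^\eta$,
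$$\big|T^{-1/\kappa}M(w/T)-\Gamma(1+1/\kappa)w^{-1/\kappa}\big|\le|w|T^{-1/\kappa}\le C|w|^{-1/\kappa}.$$
Let $j>\kappa$. By dominated convergence and the formula $(2\pi)^{-1}\int_\R\ee^ww^{-j/\kappa}\dd s=1/\Gamma(j/\kappa)$, the contribution of this range is asymptotically equal to the right-hand side of \eqref{waring}.

\smallskip\noindent{\sc Range $T^{\eta-1}<|y|\le T$.} We use van der Corput's estimate \cite[Theorem 2.9]{GK}. It states that if $q\ge0$ is an integer, and $f$ is a smooth real function on an interval $I\subseteq(P,2P]$ with $|f^{(i)}|\asymp FP^{-i}$ for $1\le i\le q+2$, then
$$\Big|\sum_{k\in I}\ee^{2\pi\ii f(k)}\Big|\le CP\Big(\big(FP^{-q-2}\big)^{1/(2^{q+2}-2)}+F^{-1}\Big).$$
As $\kappa\notin\N$, it applies to $f(x)=-yx^\kappa/(2\pi)$ with $F=|y|P^\kappa$ and any $q$. If $P\ge P_0:=T^{(1-\eta/2)/\kappa}$, then $T^{\eta/2}\le F\le P^{3\kappa}$. With a fixed $q\ge3\kappa$, the bound is therefore at most $CPT^{-\delta}$ for some $\delta=\delta(\kappa)>0$. A dyadic decomposition gives
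$$\Big|\sum_{k\le x}\exp(-\ii yk^\kappa)\Big|\le P_0+CxT^{-\delta},\quad x\ge1.$$
Summation by parts against the decreasing weights $\exp(-k^\kappa/T)$ yields
$$|M(z)|\le P_0+CT^{-\delta}M(1/T)\le CT^{1/\kappa-\delta'}$$
for some $\delta'=\delta'(\kappa)>0$. So this range contributes $O(T^{j/\kappa-j\delta'})$, which is negligible once $j\delta'>1$.

\smallskip\noindent{\sc Range $|y|>T$.} Here $|M(z)|\le M(1/T)=O(T^{1/\kappa})$, while $\Gamma(1-z)$ decays exponentially in $|y|$. This range is negligible too, and \eqref{waring} follows.\qed

\end{document}
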